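\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\MT}{\mathsf{MT}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
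\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Multiple zeta values and two Eisenstein series]{Multiple zeta values and iterated integrals of two Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Multiple zeta values, iterated Eisenstein integrals, modular differential equations}

\begin{abstract}
Saad proved that every motivic multiple zeta value is a linear combination of motivic iterated Eisenstein integrals along the element $S$ of $SL_2(\Z)$. His construction uses Eisenstein series of all weights. We prove that the two series $\G_4$ and $\G_6$ suffice for the motivic multiple zeta values of depth at most $313$, whatever their weight. If one integrates from $i$ to $i\infty$ instead, the same two series give all real multiple zeta values, and there is a closed formula for a set of generators.
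\end{abstract}

\maketitle

\section*{Introduction}

The multiple zeta value (MZV) attached to positive integers $k_1,\dots,k_r$ with $k_r\geq 2$ is
\[
\zeta(k_1,\dots,k_r)=\sum_{0<n_1<\dots<n_r}n_1^{-k_1}\cdots n_r^{-k_r}.
\]
It has weight $k_1+\dots+k_r$ and depth $r$. Summing over $0<n_1\leq\dots\leq n_r$ gives $\zeta^\star(k_1,\dots,k_r)$. Let $\G_k=-B_k/2k+\sum_{n\geq1}\sigma_{k-1}(n)q^n$, and consider the regularised iterated Eisenstein integrals
\begin{equation}\tag{$*$}\label{star}
\int_{\vec 1_0}^{\vec 1_\infty}\G_{k_1}(\tau_1)\tau_1^{b_1}d\tau_1\cdots\G_{k_s}(\tau_s)\tau_s^{b_s}d\tau_s,\qquad 0\leq b_j\leq k_j-2 .
\end{equation}
The path is the imaginary axis, which represents $S\in SL_2(\Z)=\pi_1(\mathcal M_{1,1},\vec1_\infty)$. We write $J_{k_1,\dots,k_s}^{b_1,\dots,b_s}$ for the motivic version of \eqref{star}, and $\LL$ for that of $2\pi i$.

Saad \cite[Theorem 9.1]{Saad} showed that a motivic MZV of weight $n$ and depth $r$ is $\LL^n$ times a rational linear combination of these integrals, of length $s\leq r$. This involves every Eisenstein series already in depth one, where $\zeta(2m+1)$ is obtained from $\G_{2m+2}$. Our main result is that two of them are enough, in every weight, over a large range of depths. It is stated for the coradical degree, which is at most the depth.

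\begin{theoremA}
Let $n$ be arbitrary and let $1\leq r\leq 313$. Every motivic MZV of weight $n$ and coradical degree at most $r$ is $\LL^n$ times a $\Q$-linear combination of integrals $J_{k_1,\dots,k_s}^{b_1,\dots,b_s}$ with
\[
k_1,\dots,k_s\in\{4,6\},\qquad \#\{j:k_j=6\}\leq r-1,\qquad k_1+\dots+k_s\leq 2n+2 .
\]
\end{theoremA}

In particular all odd zeta values come from $\G_4$ alone. The coradical degree is at most $n/3$, so the theorem also covers every MZV of weight at most $941$.

Saad's proof does not produce formulae. Our second result does, in all depths, on the upper half of the path. Put $E_4=240\G_4$ and $E_6=-504\G_6$. For words $\bk$ in the letters $2,3$, define functions $f_\bk$ by $f_\varnothing=(\tau^2+1)/2$ and
\begin{align*}
f_{2,\bk}(\tau)&=\frac14\int_i^\tau E_4(x)\bigl((\tau-x)^2f_\bk'(x)+2(\tau-x)f_\bk(x)\bigr)dx,\\
f_{3,\bk}(\tau)&=-\frac12\int_i^\tau E_6(x)(\tau-x)^2f_\bk(x)\,dx .
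\end{align*}

\begin{theoremB}
If $\bk$ is a word in $2,3$ and $(2,\bk)$ has weight $n$, then
\[
\zeta^\star(2,\bk)=\frac{(2\pi i)^n}{2}\int_i^{i\infty}\bigl(E_4(\tau)-1\bigr)f'_\bk(\tau)\,d\tau .
\]
Every MZV of weight $n$ is $(2\pi i)^n$ times a $\Q$-linear combination of integrals as in \eqref{star}, taken from $i$ to $\vec1_\infty$, with all $k_j\in\{4,6\}$.
\end{theoremB}

These results fall short of the statement one would like, namely Theorem A for all $r$, which we have not been able to prove. The number $313$ enters only through the inequality in Lemma \ref{dominance}. Theorem A also bounds the length by $(n+1)/2$ rather than by the depth. Theorem B has no restriction on the depth, but it uses a different path and is proved for numbers, not for motivic periods.

\subsubsection*{Examples}
The first two cases of Theorem B read
\begin{align*}
\zeta(2)&=120\sum_{n\geq1}\sigma_3(n)\Bigl(\frac{2\pi}{n}+\frac1{n^2}\Bigr)e^{-2\pi n},\\
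\zeta^\star(2,3)&=120\sum_{n\geq1}c(n)\Bigl(\frac{2\pi}{n^2}+\frac1{n^3}\Bigr)e^{-2\pi n},
\end{align*}
where $\sum c(n)q^n=E_6\cdot\sum\sigma_3(n)n^{-2}q^n$. Four terms of the second series give $1.26574$, in agreement with $\zeta^\star(2,3)=3\zeta(2)\zeta(3)-\frac92\zeta(5)$.

\subsubsection*{Context}
The integrals \eqref{star} are among Brown's multiple modular values \cite{MMV}. Zeta values of high weight are known to occur in integrals of Eisenstein series of lower weight. For example, the genus one zeta generator $\sigma_5$ has a term quadratic in the derivation attached to $\G_4$; see \cite{BrownZeta} and \cite[\S1.3]{DDD}. We know of no earlier result in which a fixed finite set of Eisenstein series of level one serves for all weights.

It is classical that modular differential equations of order three with scalar coefficients are hypergeometric \cite{FM}. We use such an equation with noncommuting coefficients. The reduction of a spanning statement to the injectivity of a graded Galois action follows Brown \cite{MTZ}, and like him we use a formula of Zagier \cite{Zagier}. The last step is archimedean, where Brown's is $2$-adic. Saad's theorem is not used.

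\subsubsection*{Proof idea}
There are no cusp forms of weight at most $6$. Hence the representations of $SL_2(\Z)$ built from the trivial representation and the symmetric square involve only $\G_4$ and $\G_6$, and they give rise to mixed Tate motives. The universal deformation of the symmetric square is a hypergeometric equation with two noncommuting parameters. Its Mellin transform is the generating series of the $\zeta^\star(\bk)$, and this gives Theorem B. The same calculation gives the leading term of the action of each generator $\sigma_w$ of the motivic Lie algebra. It is $6^w-3^w-2^w-1$ times a concatenation operator, plus terms of size about $2^w$. The first part dominates, and this gives Theorem A.

\subsubsection*{Structure of the paper}
\S\S1--2 fix notation and recall the results we quote. \S3 solves the differential equation and proves Theorem B. \S4 constructs the motive, and \S5 computes its Galois action. Theorem A is proved in \S6.

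\section{Notation and conventions}

We write $q=e^{2\pi i\tau}$ and $D=q\,d/dq$. The standard generators of $SL_2(\Z)$ are $S$ and $T$, and $V_n$ is the irreducible representation of $SL_2$ of dimension $n+1$. The tangential basepoint $\vec1_\infty$ is $\partial/\partial q$. An iterated Eisenstein integral with endpoint $\tau\to i\infty$ is a polynomial in $\tau$ up to an exponentially small error, and its regularised value is the constant term. The letter $\Gamma$ denotes the gamma function, and $e_{jk}$ denotes a matrix unit.

\section{Background notions}

\subsection{Mixed Tate motives}\label{mtm}
We use the following facts from \cite[\S\S1--2]{DG} and \cite[\S2]{MTZ}. The category $\MT(\Q)$ has no extensions in degree $\geq2$. Its Hodge realisation is fully faithful, with image closed under subquotients. The Lie algebra of the unipotent radical of its de Rham Galois group is graded, and $\MT(\Z)$ consists of the objects on which the part of degree one acts trivially. For $\MT(\Z)$ we denote the unipotent radical by $U$. Its graded Lie algebra $\kk$ is free on generators $\sigma_3,\sigma_5,\dots$.

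De Rham realisations are graded, with $\Q(n)$ in degree $n$. Let $\mu(c)$ be multiplication by $c^n$ in degree $n$. Choose a rational isomorphism between the Betti and de Rham fibre functors which is the standard one on $\Q(1)$. The universal comparison from Betti to de Rham then takes the form $g^\mm\mu(\LL)$, with $g^\mm$ a point of $U$. It identifies the ring of motivic periods of $\MT(\Z)$ with $\OO(U)[\LL^{\pm1}]$. The choice can be made so that the period $g$ of $g^\mm$ is real \cite[Proposition 2.12]{DG}. We scale the generators so that
\begin{equation}\label{logg}
\log g\equiv\sum_{m\geq1}\zeta(2m+1)\sigma_{2m+1}\quad\text{modulo commutators}.
\end{equation}

The graded dual of $\OO(U)$ is $\Q\langle\sigma_3,\sigma_5,\dots\rangle$. Let $C_r\OO(U)$ be the annihilator of the words of length greater than $r$. A motivic MZV of weight $n$ has \emph{coradical degree} at most $r$ if it lies in
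\begin{equation}\label{corad}
\bigoplus_{0\leq n'\leq n}C_r\OO(U)_{n'}\,\LL^{n-n'} .
\end{equation}
This holds for every motivic MZV of depth at most $r$ \cite[\S3.4]{BrownIhara}.

\subsection{Relative completion}
Let $\mathcal G$ be the de Rham relative completion of $\pi_1(\mathcal M_{1,1},\vec1_\infty)$; see \cite{Hain} and \cite[\S\S12--15]{MMV}. Its affine ring is a Hopf algebra of ind-objects in the category $\mathcal H$ of Betti and de Rham realisations, carrying the limit mixed Hodge structure. The logarithm of $T$ spans a subobject $\Q(1)$ of $\Lie\mathcal G$. For $\gamma\in SL_2(\Z)$, let $\gamma^\mm$ be its image in $\mathcal G$ under the universal comparison.

We have $\mathcal G\cong\mathcal U\rtimes SL_2$, where $\Lie\mathcal U$ is freely generated by the spaces $H^1(SL_2(\Z),V_n)^\vee\otimes V_n$. For $n\leq4$ these amount to one copy of $V_2$ and one of $V_4$. Let $\ee_k$ be the extreme weight vector dual to $\G_k\,dq/q$. With suitable signs, a representation in which the cuspidal generators vanish corresponds to the system
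\[
D\by=\Bigl(\ee_0+\sum_k\G_k\ee_k\Bigr)\by .
\]
Here $\ee_0\in\mathfrak{sl}_2$ is nilpotent, and the opposite nilpotent $\ee_0^-$ commutes with the $\ee_k$, $k\geq 4$. The elements $\ee_0$ and $\ee_k$ have Hodge type $(-1,-1)$, and $\ee_0^-$ has type $(1,1)$. The coefficients of Eisenstein words in the unipotent part of $S^\mm$ are rational multiples of the periods $\LL^{s+\sum b_j}J^{b_1,\dots,b_s}_{k_1,\dots,k_s}$.

Finally, take an admissible variation of mixed Hodge structure on $\mathcal M_{1,1}$ whose monodromy has composition factors among the $V_n$. Then the coaction of $\OO(\mathcal G)$ on its fibre at $\vec1_\infty$ is a morphism of mixed Hodge structures \cite[\S8]{Hain}.

\section{A modular differential equation}

\subsection{The algebra $\A$}
Let $R=\Q\langle\langle\sa,\sbb\rangle\rangle$ and
\[
\A=\begin{pmatrix}\Q&R^{1\times3}\\0&M_3(R)\end{pmatrix},
\]
with rows and columns numbered $0,1,2,3$. Put $\deg\sa=2$, $\deg\sbb=3$ and $\deg e_{jk}=k-j$. Let $\nn_+=e_{12}+e_{23}$ and $\nn_-=e_{21}+e_{32}$. Define $\rho\colon\mathcal G\to\A^\times$ on the Lie algebra by
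\[
\ee_0\mapsto\nn_+,\qquad\ee_0^-\mapsto\nn_-,\qquad\ee_4\mapsto240\bigl(e_{01}+\tfrac12\sa\nn_-\bigr),\qquad\ee_6\mapsto504\,\sbb e_{31},
\]
sending the generators of higher modular weight to zero. This is consistent because $e_{01}$, $\nn_-$ and $e_{31}$ are extreme weight vectors generating $V_2$, $V_2$ and $V_4$. The corresponding system is $D\by=\Omega\by$, where
\begin{equation}\label{system}
\Omega=\begin{pmatrix}0&E_4&0&0\\0&0&1&0\\0&\frac12\sa E_4&0&1\\0&-\sbb E_6&\frac12\sa E_4&0\end{pmatrix}.
\end{equation}
Let $N$ be the value of $\Omega$ at $q=0$.

\begin{lemma}\label{Hobject}
The map $\rho$ makes $\A$ a quotient of the algebra $\OO(\mathcal G)^\vee$ in pro-$\mathcal H$. It is an iterated extension of Tate objects, its canonical grading is the one above, and $N$ spans a subobject $\Q(1)$.
\end{lemma}

\begin{proof}
The elements $1,\nn_\pm$ generate $\Q\times M_3(\Q)$. Together with $\rho(\ee_4)$ and $\rho(\ee_6)$ they generate $\A$ topologically.

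Let $\mathsf C$ be the class of representations of $\mathcal G$ which have a trivial subrepresentation $W_0$ such that all composition factors of the quotient are $V_2$. Finite-dimensional continuous $\A$-modules belong to $\mathsf C$. Conversely, an object of $\mathsf C$ is $W_0\oplus(W\otimes V_2)$ as an $SL_2$-module, and $\Lie\mathcal U$ acts through
\[
\bigl(\Hom(W,W_0)\otimes V_2\bigr)\oplus\bigl(\End W\otimes(V_0\oplus V_2\oplus V_4)\bigr).
\]
The action is therefore given by a map $W\to W_0$ and two jointly nilpotent endomorphisms of $W$. These data define an $\A$-module.

So the kernel of $\OO(\mathcal G)^\vee\to\A$ is the annihilator of $\mathsf C$. Every automorphism of $\mathcal G$, over any field of characteristic zero, preserves $\mathsf C$. Hence the kernel is stable under the Tannaka group of $\mathcal H$.

The quotient $\A/\rad\A=\End V_0\times\End V_2$ is a sum of Tate objects. The other graded pieces for the powers of the radical are quotients of tensor products of this object and of the Eisenstein generators of weights $4$ and $6$, so they are also sums of Tate objects. The two gradings agree on the generators of $\A$, hence everywhere. The last assertion follows from $\rho(T)=\exp(\pm2\pi iN)$.
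\end{proof}

\subsection{The solution fixed by $S$}
Let $\by=(y_1,y_2,y_3)^t$ solve the lower block of \eqref{system}, and put $y=y_1$. Then $y_2=Dy$, $y_3=D^2y-\frac12\sa E_4y$, and
\begin{equation}\label{mlde}
D^3y=\sa\bigl(E_4Dy+\tfrac12(DE_4)y\bigr)-\sbb E_6y .
\end{equation}
We identify the solution $(1+O(q))q^Nv$ with the vector $v$. The lower block of $\rho(S)$ is then the involution $y\mapsto\tau^2y(-1/\tau)$. Let $\Pi$ be the lower block of $\frac12(1+\rho(S))$.

Let $u\mapsto\tilde u$ be the anti-automorphism of $R$ with $\tilde\sa=\sa$ and $\tilde\sbb=-\sbb$. Differentiation shows that
\[
\langle\mathbf x,\by\rangle=\tilde x_1y_3-\tilde x_2y_2+\tilde x_3y_1
\]
is constant for any two solutions. Since $S$ fixes $i$, it acts on $\by(i)$ by the same matrix as when $\sa=\sbb=0$. In that case $y$ is a quadratic polynomial in $\log q$. The matrix fixes $(0,-2\pi,1)^t$, which corresponds to $\frac12(\log^2q-4\pi^2)$, and it is $-1$ on the orthogonal complement. Let $\by^S$ be the solution with $\by^S(i)=(0,-2\pi,1)^t$. Then
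\begin{equation}\label{projector}
\Pi\by=-\frac1{4\pi^2}\,\by^S\langle\by^S,\by\rangle .
\end{equation}
The system is real on the imaginary axis, so $\Pi$ has real coefficients.

Define
\[
\Upsilon_0(\nu)=\frac{\Gamma(1+\nu)^3\,\Gamma(1+3\nu)}{\Gamma(1+6\nu)},\qquad
\Upsilon(\nu)=\Upsilon_0(\nu)\prod_{n\geq1}\Bigl(1-\frac{\sa}{(\nu+n)^2}-\frac{\sbb}{(\nu+n)^3}\Bigr)^{-1},
\]
where $n$ increases from left to right. Identify words in $2,3$ with words in $\sa,\sbb$. The coefficient of $\bk$ in $\Upsilon(0)$ is then $\zeta^\star(\bk)$.

\begin{proposition}\label{mellin}
Coefficient by coefficient, as $\tau\to i\infty$,
\[
y^S=\Res_{\nu=0}\;q^{-\nu}(\nu^3-\sa\nu-\sbb)^{-1}\Upsilon(\nu)+O(|q|^{1/2}).
\]
\end{proposition}

\begin{proof}
Let $z=1728/j=1-E_6^2/E_4^3$, which maps the ray from $i$ to $i\infty$ onto the interval from $1$ to $0$. Put $\theta=z\,d/dz=(E_4/E_6)D$ and $Q(\nu)=(\nu+\frac16)(\nu+\frac12)(\nu+\frac56)$. The operator $\theta^3-zQ(\theta)$ annihilates $E_4^{1/2}\tau^k$ for $k=0,1,2$. This is the symmetric square of the classical hypergeometric equation for $E_4^{1/4}$ \cite[\S5.4]{Zagier123}. Comparing leading coefficients gives the first of the operator identities
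\[
(\theta^3-zQ(\theta))\circ E_4^{1/2}=\frac{E_4^{1/2}}{E_6}D^3,\qquad
\theta\circ E_4^{1/2}=\frac{E_4^{1/2}}{E_6}\bigl(E_4D+\tfrac12(DE_4)\bigr).
\]
The second is the Leibniz rule. By \eqref{mlde}, the function $u=E_4^{1/2}y^S$ satisfies
\[
(\theta^3-\sa\theta+\sbb)u=zQ(\theta)u .
\]

Near $i$ we have $E_4^{1/2}(-1/\tau)=-\tau^2E_4^{1/2}(\tau)$, so $u(-1/\tau)=-u(\tau)$. Thus $u$ is $(1-z)^{1/2}$ times a function holomorphic at $z=1$. By the initial conditions, the value of that function at $z=1$ is a nonzero scalar.

For $\nu>0$ let $\hat u(\nu)=\int_0^1u\,z^{\nu-1}dz$. We integrate the differential equation by parts, taking finite parts at $z=1$. There are no boundary terms, since the exponents at $z=1$ are not integers. As $Q(-\nu-1)=-Q(\nu)$, we obtain
\[
(\nu^3-\sa\nu-\sbb)\,\hat u(\nu)=Q(\nu)\,\hat u(\nu+1).
\]
The function $u_0(\nu)=1728^\nu\nu^{-3}\Upsilon_0(\nu)$ satisfies $\nu^3u_0(\nu)=Q(\nu)u_0(\nu+1)$. As $\nu\to+\infty$, both $\nu^{3/2}\hat u$ and $\nu^{3/2}u_0$ tend to nonzero scalars. Iterating the recurrence for $\hat u/u_0$ therefore gives
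\[
\hat u(\nu)=C\cdot1728^\nu(\nu^3-\sa\nu-\sbb)^{-1}\Upsilon(\nu)
\]
with a scalar $C$. The coefficient of the empty word in $u$ is asymptotic to $\frac12\log^2z$, so $C=1$. Finally, each coefficient of $u$ is a polynomial in $\log z$ with coefficients holomorphic at $0$. Hence $u=\Res_{\nu=0}z^{-\nu}\hat u(\nu)+O(z^{1/2})$. Now use $z=1728q+O(q^2)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
For nonempty $\bk$, the coefficient of $\bk$ in $y^S$ vanishes to order three at $i$. Solving \eqref{mlde} recursively shows that this coefficient is $(2\pi i)^nf_\bk$, where $n$ is the weight of $(2,\bk)$. The same holds for the empty word.

The function $v=y_3^S-\frac12\sa y_1^S$ satisfies
\[
v(i)=1,\qquad Dv=\tfrac12\sa(E_4-1)Dy^S-\sbb E_6y^S .
\]
At the cusp $v$ is asymptotic to $(D^2-\sa)y^S$. By Proposition \ref{mellin}, this is asymptotic to
\[
\Res_{\nu=0}\;q^{-\nu}\nu^{-1}\bigl(1+\sbb(\nu^3-\sa\nu-\sbb)^{-1}\bigr)\Upsilon(\nu).
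\]
On words beginning with $\sa$, this expression agrees with $\Upsilon(0)$. Taking the coefficient of $(2,\bk)$ proves the formula.

Let $\mathcal E$ be the $\Q$-span of the iterated integrals of $\G_4$ and $\G_6$ from $i$ to $\vec1_\infty$. It is an algebra by the shuffle product. By induction, $f_\bk$ and $f'_\bk$ are $\Q[\tau]$-linear combinations of such integrals from $i$ to $\tau$. The integral in the formula is the regularised value of $\int_i^\tau E_4f'_\bk\,dx-f_\bk(\tau)$, so $\zeta^\star(2,\bk)\in(2\pi i)^n\mathcal E$. We also have
\[
\zeta(3)=-(2\pi i)^3\int_{\vec1_0}^{\vec1_\infty}\G_4\,d\tau=-(2\pi i)^3\int_i^{\vec1_\infty}\G_4\,(1-\tau^2)\,d\tau .
\]
Expanding $\Upsilon(0)\Upsilon(0)^{-1}=1$ shows that $\zeta(k_r,\dots,k_2,2)\equiv\pm\zeta^\star(2,k_2,\dots,k_r)$ modulo products of MZVs of lower weight. By \cite[Theorem 8.1]{MTZ}, every MZV is a weight-homogeneous polynomial in the $\zeta(\bk)$, where $\bk$ runs over the Lyndon words for the order $3<2$. Every such word other than $3$ ends in $2$. Induction on the weight finishes the proof.
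\end{proof}

\section{Motivic structure}

This section proves the following statement.

\begin{proposition}\label{motivic}
The algebra $\A$ is the realisation of a pro-object of $\MT(\Z)$.
\end{proposition}

We work in the triangulated categories of constructible motives with rational coefficients. Their realisation in mixed Hodge modules commutes with the six operations \cite{Tubach}. A motive over $\Q$ is called \emph{Tate} if it lies in the thick subcategory generated by the $\Q(n)$. A variety is called Tate if its motive with compact supports is. This property passes to products and to the base of a finite \'etale cover. If two of a variety, a closed subvariety and its complement are Tate, then so is the third.

\subsection{Families of cubics}
Let $Y\subset\mathbb A^4$ be the variety of polynomials $f$ of degree three with distinct roots, and let $p\colon Y\to\operatorname{Spec}\Q$. The family $y^2=f(x)$ defines a map $Y\to\mathcal M_{1,1}$, which is a torsor under a connected group. Let $\V_1$ be the relative $h^1$ of this family, placed in degree zero. Put $\V_2=\operatorname{Sym}^2\V_1$, and let $\V_0$ be the unit object.

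The polynomials $x^3+x^2-64u$ define a curve in $Y$, with $j$-invariant $1/(u-432u^2)$. Thus $\partial/\partial u$ at $u=0$ maps to $\vec1_\infty$. Let $\jmath$ be the inclusion of this curve into the $u$-line, and $\imath$ that of the origin.

\begin{lemma}\label{tate}
The motives $p_*\V_1^{\otimes n}$ for $0\leq n\leq4$, and $\imath^*\jmath_*\V_n$ for $n=0,2$, are Tate.
\end{lemma}

\begin{proof}
Let $W_n\to\mathbb A^4$ be the $n$-fold fibre power of the affine curve $y^2=f(x)$, over all $f$ of degree at most three. By duality, the first assertion follows if $W_n|_Y$ is Tate.

Stratify $W_n$ according to which of $x_1,\dots,x_n$ coincide. The values of $f$ at $k\leq4$ distinct points can be prescribed freely. So each stratum is the product of an affine space, a configuration space of $\mathbb A^1$, and varieties $\{y_1^2=\dots=y_l^2\}$, which are unions of lines. Hence $W_n$ is Tate.

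The complement of $Y$ is the union of the strata $f=\gamma^2f_0(\alpha x+\beta)$, where
\[
f_0\in\{x^2(x+1),\ x^2-1,\ x^3,\ x^2,\ x,\ 1,\ 0\}.
\]
Use the parameters $\alpha,\beta,\gamma$ in the first two cases, $\beta,\gamma$ in the next three, $\gamma$ in the sixth, and none in the last. They define finite \'etale covers of the strata by products of copies of $\mathbb A^1$ and $\mathbb A^1\setminus0$. Over each cover the family is constant, with fibre $y^2=f_0(x)$. These seven curves are Tate. So $W_n$ is Tate over the complement of $Y$, and hence over $Y$.

The second assertion is clear for $n=0$. For $n=2$, consider the fibre square of the projective family near $u=0$. Its only singular point is an ordinary double point, with split tangent cone $y_1^2-x_1^2=y_2^2-x_2^2$. Blowing it up gives a smooth total space whose special fibre is Tate. By localisation and duality, $\imath^*\jmath_*$ of the relative motive is an extension built from the motive of this fibre and a shifted twist of its dual. It is therefore Tate, and $\imath^*\jmath_*\V_2$ is a direct summand of it up to shift.
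\end{proof}

\subsection{Derivations of $\A$}

\begin{lemma}\label{derivations}
Let $\sigma$ be a continuous homogeneous derivation of $\A$ of positive degree, with $\sigma N=0$. Up to a homogeneous inner derivation, $\sigma$ acts on the entries of the lower block by a derivation $\delta$ of $R$, and on the entries of $R^{1\times3}$ by $u\mapsto\delta u+\varkappa u$ for some $\varkappa\in R$. The elements $\delta\sa$ and $\delta\sbb$ lie in the commutator ideal of $R$. If $\sigma$ has degree one, it is a multiple of $[\,\cdot\,,N]$.
\end{lemma}

\begin{proof}
The subalgebra $\Q\times M_3(\Q)$ is separable, so after subtracting an inner derivation we may assume that $\sigma$ vanishes on it. This gives the stated form, with $\varkappa$ defined by $e_{01}\mapsto\varkappa e_{01}$. In the commutative quotient of $R$, the lower blocks of $N^2$ and $N^3$ have traces $2\sa$ and $-3\sbb$. These traces are killed by $\delta$, because $\sigma N=0$ and commutators have trace zero.

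In degree one we get $\varkappa=0$ and $\delta=0$, since the commutator ideal begins in degree five. So $\sigma=[\,\cdot\,,\beta]$, where $\beta$ is a combination of $e_{01},e_{12},e_{23},\sa e_{21},\sa e_{32},\sbb e_{31}$. The entries $(0,2)$ and $(1,3)$ of $[\beta,N]=0$ show that the first three coefficients are equal. After subtracting a multiple of $N$ they vanish. The entries $(1,1)$, $(3,3)$ and $(2,1)$ then show that $\beta=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{motivic}]
We construct motives $\M_k$ on $Y$ which are iterated extensions of twists of $\V_0$ and $\V_2$. Start with $\M_0=\V_0\oplus\V_2$. Given $\M_k$ and $n\in\{0,2\}$, the motive $p_*(\M_k^\vee\otimes\V_n)$ is Tate by Lemma \ref{tate}. Since there are no higher extensions, it is the direct sum of its shifted cohomology objects. Let $P_n\in\MT(\Q)$ be its $H^1$. By adjunction, the inclusions of the $P_n[-1]$ give a map
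\[
\M_k\longrightarrow\bigoplus_{n=0,2}p^*P_n^\vee\otimes\V_n[1].
\]
Let $\M_{k+1}$ be its fibre. The realisation of $\M_{k+1}$ is an admissible variation. Its local system is the universal extension of that of $\M_k$ by sums of copies of $V_0$ and $V_2$. By induction, $\M_k$ realises a projective generator of the category of local systems on $Y$ which have these composition factors and Loewy length at most $k+1$.

Taking $H_0$ along the fibres of $Y\to\mathcal M_{1,1}$ gives a quotient variation which descends to $\mathcal M_{1,1}$ and has the same property there. The map from $\OO(\mathcal G)^\vee$ to the endomorphisms of its fibre at $\vec1_\infty$ is a morphism of mixed Hodge structures, and its image surjects onto $\A/(\rad\A)^{k+1}$. So $\A/(\rad\A)^{k+1}$ is a subquotient of $\End\Psi_k$, where $\Psi_k$ is the limit of the realisation of $\M_k$ at $\partial/\partial u$.

We compute this limit as in \cite{Beilinson}. Let $\mathrm{Log}_l$ be the $l$th symmetric power of the Kummer motive of $u$. By Lemma \ref{tate}, $\imath^*\jmath_*(\M_k\otimes\mathrm{Log}_l)$ is Tate. The $H^0$ of its realisation is the space of monodromy invariants in the limit of $\M_k\otimes\mathrm{Log}_l$. For large $l$ this is a Tate twist of $\Psi_k$. Thus $\Psi_k$, and with it $\A/(\rad\A)^{k+1}$, comes from $\MT(\Q)$ as a mixed Hodge structure. The same is then true in $\mathcal H$. Indeed, the de Rham structure and real Frobenius of an iterated extension of the $\Q(n)$ are determined by its mixed Hodge structure.

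An element of degree one in the Galois Lie algebra acts on $\A$ by a derivation which kills $N$. By Lemma \ref{derivations} it is a multiple of $[\,\cdot\,,N]$. It acts trivially on the semisimple object $\A/\rad\A$, whereas $[\,\cdot\,,N]$ does not. So it acts by zero, and $\A$ is unramified.
\end{proof}

\section{The Galois action}

By Proposition \ref{motivic}, $\kk$ acts on $\A$ by derivations which kill $N$. We compute the leading term of this action by substituting matrices for $\sa$ and $\sbb$.

\subsection{Triangular specialisations}
Fix $r\geq1$ and let $K=\Q(\lambda_1,\dots,\lambda_r)$, where $\lambda_j=t_j^2$. Let
\[
X=(X_{jk})_{0\leq j,k\leq r}=\begin{pmatrix}0&c\\0&X'\end{pmatrix}
\]
be the generic strictly upper triangular matrix, and put $\Lambda=K[X_{jk}]$. Given a homogeneous $u\in\A$, substitute
\[
\sa=\diag(\lambda_1,\dots,\lambda_r),\qquad\sbb=\sa X'-X'^3,
\]
and multiply the entries of $R^{1\times3}$ on the left by the row $c$. The result is an endomorphism $\varphi(u)$ of $\Lambda\oplus\Lambda^r\oplus\Lambda^r\oplus\Lambda^r$, and $\varphi$ is multiplicative. The entries of $c$, together with those of $\sbb$ above the diagonal, are polynomial coordinates for $\Lambda$.

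Let block $0$ be the first summand. For $j\geq1$, let block $j$ consist of the $j$th coordinates of the other three summands. Call a matrix \emph{admissible} if its entries in block position $(j,k)$ are $K$-linear combinations of monomials $X_{jl_1}X_{l_1l_2}\cdots X_{l_pk}$. These entries are constants for $j=k$ and zero for $j>k$. We use the same word for matrices of size $r$ or $r+1$. All $\varphi(u)$ are admissible.

The characteristic polynomial of $\varphi(N)$ is $x^{r+1}\prod(x^2-\lambda_j)$. Define $\xi$ on $\Lambda\oplus\Lambda^r$ by
\[
\xi(y_0,y)=\bigl(y_0,\ y,\ X'y,\ X'^2y-\tfrac12\sa y\bigr).
\]
It is a split injection with $\varphi(N)\xi=\xi X$. Its image is therefore the generalised kernel of $\varphi(N)$.

\begin{lemma}\label{connection}
Let $\sigma\in\kk$ be homogeneous. There is a unique triple $(\partial,\beta,H)$, consisting of a $K$-derivation $\partial$ of $\Lambda$ with $\partial X$ admissible, an admissible matrix $\beta$, and an admissible matrix $H$ with zero diagonal, such that
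\[
\varphi(\sigma u)=[\partial-\beta,\varphi(u)]\quad\text{for all }u,\qquad(\partial-\beta)\circ\xi=\xi\circ(\partial-H).
\]
One has $\partial X=[H,X]$. There are rational functions $\kappa_\sigma$ and $h_\sigma$, independent of $r$, such that for $1\leq j<k$ and $l\geq1$, modulo terms of degree at least two in $X$,
\[
H_{0l}\equiv\kappa_\sigma(\lambda_l)X_{0l},\qquad H_{jk}\equiv h_\sigma(\lambda_j,\lambda_k)X_{jk}.
\]
\end{lemma}

\begin{proof}
We first solve the equation for $\varphi(\sigma u)$. An inner derivation $[\,\cdot\,,\beta_0]$ is accounted for by $\partial=0$ and $\beta=\varphi(\beta_0)$. For the part $(\delta,\varkappa)$ in Lemma \ref{derivations}, take $\beta=\diag(0,\beta',\beta',\beta')$. After substitution, the conditions are
\[
\delta\sa=[\sa,\beta'],\qquad\delta\sbb=\partial\sbb+[\sbb,\beta'],\qquad c\varkappa=\partial c+c\beta'.
\]
The matrices $\delta\sa$ and $\delta\sbb$ have zero diagonal. So the first equation has admissible solutions $\beta'$, with arbitrary diagonal. The other two equations then define $\partial$.

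Since $\sigma N=0$, the operator $\partial-\beta$ commutes with $\varphi(N)$ and preserves its generalised kernel. This defines $H$, which consists of the first $r+1$ rows of $\beta\xi$, and it gives $\partial X=[H,X]$. We are free to add to $\beta$ a matrix which is scalar on each block, adjusting $\partial$ accordingly. Exactly one choice makes the diagonal of $H$ vanish. There is no other freedom: the difference of two choices of $\beta$ commutes with the constant matrices $\varphi(\Q\times M_3(\Q[\sa]))$, so it is scalar on each block. Finally, $\beta$ determines $\partial$.

By admissibility, $\partial$ preserves the ideal generated by the variables involving a given index. Setting these variables to zero splits off the corresponding block. The last assertion therefore follows from uniqueness, applied with $r=1$ and $r=2$.
\end{proof}

\subsection{Explicit formula}
For $m\geq1$ put
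\begin{align*}
d_m&=6^{2m+1}-3^{2m+1}-2^{2m+1}-1,\\
h_m(\lambda_1,\lambda_2)&=(t_1+t_2)^{2m}+(t_1-t_2)^{2m}-2t_1^{2m}-2t_2^{2m}=2\sum_{j=1}^{m-1}\binom{2m}{2j}\lambda_1^j\lambda_2^{m-j}.
\end{align*}

\begin{proposition}\label{explicit}
For $\sigma=\sigma_{2m+1}$ we have $h_\sigma=h_m$ and $\kappa_\sigma(\lambda)=d_m\lambda^m$.
\end{proposition}

We need Zagier's evaluation of $\zeta(2,\dots,2,3,2,\dots,2)$ \cite[Theorem 1]{Zagier}. Let
\[
A(t)=\sum_{m\geq1}\zeta(2m+1)t^{2m},\qquad A^-(t)=A(t)-A(t/2),\qquad\varsigma_j=\frac{\sin\pi t_j}{\pi t_j},
\]
and put $\Sigma=A(t_1+t_2)+A(t_1-t_2)$. In terms of generating series, his formula is
\begin{equation}\label{zagier}
\begin{split}
Z(t_1,t_2)&:=\sum_{n\geq1}\frac1{n^3}\prod_{0<l<n}\Bigl(1-\frac{t_1^2}{l^2}\Bigr)\prod_{l>n}\Bigl(1-\frac{t_2^2}{l^2}\Bigr)\\
&=-\frac{\varsigma_2}{t_1^2}\bigl(\Sigma-2A(t_2)\bigr)+\frac{\varsigma_1}{t_1t_2}\bigl(A^-(t_1+t_2)-A^-(t_1-t_2)\bigr).
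\end{split}
\end{equation}

\begin{proof}[Proof of Proposition \ref{explicit}]
\emph{Step 1: comparison with periods.}
Take $r=2$, set $c=0$ and discard block $0$. We write $X$ for $X'$, so that $X^2=0$ and $\sbb=\sa X$. Then $\partial X=[H,X]=0$, and
\[
\varphi(\sigma u)=[\varphi(u),\beta_\sigma],\qquad\beta_\sigma\xi=h_\sigma\,\xi X .
\]
The $\beta_\sigma$ commute with $\varphi(N)$, which has one Jordan block for each eigenvalue. So they commute with each other. By \eqref{logg},
\[
\varphi(gu)=G^{-1}\varphi(u)G,\qquad G=\exp\sum_{m\geq1}\zeta(2m+1)\beta_{\sigma_{2m+1}} .
\]
Here $t_1,t_2,X_{12}$ have degree one. By uniqueness the entries of $\beta_\sigma$ are homogeneous, and the identity is one of formal series in the degree.

By \S\ref{mtm} we have $\Pi=g(\Pi^{\mathrm{ev}})$, where the part of $\Pi^{\mathrm{ev}}$ of degree $n$ is $(2\pi i)^n$ times a rational element. Both $\Pi$ and $g$ are real, so $\Pi^{\mathrm{ev}}$ has components of even degree only. Let $\epsilon=\diag(1,-1,1)$. Conjugation by $\epsilon$, followed by $X\mapsto-X$, therefore fixes $\varphi(\Pi^{\mathrm{ev}})$ and changes the sign of $\varphi(N)$. Also $\epsilon\xi$ is obtained from $\xi$ by $X\mapsto-X$.

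Restrict $\varphi(\Pi)$ to the generalised kernel of $\varphi(N)$ and project back along the other eigenspaces. Let $\Pi^0$ be the resulting $2\times2$ matrix in the frame $\xi$. The corresponding matrix for $\Pi^{\mathrm{ev}}$ is admissible and even in $X$, hence diagonal. Conjugating by $G$ gives
\begin{equation}\label{offdiag}
\Pi^0_{12}=(\Pi^0_{11}-\Pi^0_{22})\,X_{12}\sum_{m\geq1}\zeta(2m+1)h_{\sigma_{2m+1}} .
\end{equation}

\emph{Step 2: the function $h$.}
For small values of the variables, the residue in Proposition \ref{mellin} becomes the sum of the residues at $\nu=0,\pm t_1,\pm t_2$. These are the components of $y^S$ in the generalised eigenspaces of $\varphi(N)$. The polar part of $(\nu^3-\sa\nu\mp\sbb)^{-1}$ at $0$ is $-\sa^{-1}\nu^{-1}\pm X\sa^{-1}\nu^{-2}$. So the components of $y^S$ and $\tilde y^S$ of exponent zero, evaluated at $\log q=0$, are
\[
v=-\sa^{-1}\Upsilon(0)+X\sa^{-1}\Upsilon'(0),\qquad\tilde v=-\tilde\Upsilon(0)\sa^{-1}-\tilde\Upsilon'(0)X\sa^{-1}.
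\]
The pairing is constant, so the other components of $\tilde y^S$ pair to zero with the image of $\xi$. Hence $\langle\by^S,\xi\eta\rangle=-\tilde v\sa\eta$, and \eqref{projector} gives
\[
4\pi^2\Pi^0=\bigl(\sa^{-1}\Upsilon(0)-X\sa^{-1}\Upsilon'(0)\bigr)\bigl(\tilde\Upsilon(0)+\tilde\Upsilon'(0)X\bigr).
\]

The diagonal entries of $\Upsilon(0)$ and $\tilde\Upsilon(0)$ are $1/\varsigma_j$. Since $\Upsilon_0'(0)=0$, those of $\Upsilon'(0)$ and $\tilde\Upsilon'(0)$ are $-2A(t_j)/\varsigma_j$. Inverting the infinite products gives
\[
\Upsilon(0)_{12}=\lambda_1X_{12}\frac{Z(t_2,t_1)}{\varsigma_1\varsigma_2},\qquad
\tilde\Upsilon(0)_{12}=-\lambda_1X_{12}\frac{Z(t_1,t_2)}{\varsigma_1\varsigma_2}.
\]
Thus $4\pi^2\Pi^0$ has diagonal entries $p_j=1/(\lambda_j\varsigma_j^2)$, and its upper right entry is $X_{12}$ times
\[
\frac{Z(t_2,t_1)}{\varsigma_1\varsigma_2^2}-\frac{Z(t_1,t_2)}{\varsigma_1^2\varsigma_2}+2A(t_2)p_2-2A(t_1)p_1 .
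\]
When \eqref{zagier} is inserted, the terms in $A^-$ cancel. What remains is
\[
(p_1-p_2)\bigl(\Sigma-2A(t_1)-2A(t_2)\bigr).
\]
Comparing homogeneous parts with \eqref{offdiag} gives $h_{\sigma_{2m+1}}=h_m$.

\emph{Step 3: the diagonal blocks.}
On the block with parameter $\lambda=t^2$, the element $N$ acts by $N_\lambda=\nn_++\frac12\lambda\nn_-$. The diagonal block $B_m$ of $\beta_{\sigma_{2m+1}}$ commutes with it, so $B_m$ is a $\Q(\lambda)$-linear combination of $1,N_\lambda,N_\lambda^2$. By homogeneity, $B_m=\alpha_m\lambda^mN_\lambda$ with $\alpha_m\in\Q$.

The matrix $\epsilon$ interchanges the eigenvectors $\xi_\pm=(1,\pm t,t^2/2)^t$ of $N_\lambda$. On this block the image of $\varphi(\Pi^{\mathrm{ev}})$ is a line stable under $\epsilon$, and $G^{-1}$ maps it to the line spanned by $\by^S$. By Proposition \ref{mellin}, the coordinate of $\by^S$ along $\xi_\mp$ is $\Upsilon(\pm t)/2t^2$, where
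\[
\Upsilon(t)=\frac{\Gamma(1+t)\Gamma(1+2t)\Gamma(1+3t)}{\Gamma(1+6t)} .
\]
Therefore $\Upsilon(t)/\Upsilon(-t)=\exp\bigl(2\sum\zeta(2m+1)\alpha_mt^{2m+1}\bigr)$, the sign being fixed at $t=0$. The Taylor series of $\log\Gamma(1+t)$ gives $\alpha_m=d_m/(2m+1)$.

\emph{Step 4: the function $\kappa$.}
Take $r=1$. Let $\mathfrak s$ be the span of $\nn_\pm$ and $[\nn_+,\nn_-]$. Define a linear map $\iota$ from $\mathfrak s$ to row vectors by
\[
\iota(\nn_-)=(2,0,0),\qquad\iota([\nn_+,\nn_-])=(0,-2,0),\qquad\iota(\nn_+)=(0,0,-2).
\]
It satisfies $\iota([B,B'])=\iota(B)B'$. Hence
\[
B\longmapsto\hat B=\begin{pmatrix}0&X_{01}\,\iota(dB/d\lambda)\\0&B\end{pmatrix}
\]
is a homomorphism of Lie algebras on $\mathfrak s[\lambda]$. Its image contains $\varphi(\nn_\pm)$, $\varphi(\rho(\ee_4))$ and $\varphi(\rho(\ee_6))=0$. So for homogeneous $u\in\rho(\Lie\mathcal G)$ we have $\varphi(u)=\hat B$, where $B$ is the lower block of $\varphi(u)$.

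The Lie algebra $\rho(\Lie\mathcal G)$ is stable under $\kk$. By Step 3, $\varphi(\sigma_{2m+1}u)=[\varphi(u),\hat B_m]$ for such $u$. They generate $\A$, so this holds for all $u$. By uniqueness $\beta=\hat B_m$, and
\[
\kappa_{\sigma_{2m+1}}(\lambda)=\iota(dB_m/d\lambda)\,(1,0,-\lambda/2)^t=(2m+1)\alpha_m\lambda^m=d_m\lambda^m.\qedhere
\]
\end{proof}

\section{MZVs and iterated integrals of $\G_4$ and $\G_6$}

\subsection{The graded action}
For $k,m\geq1$ define $\Theta_m\colon\Q[\lambda_1,\dots,\lambda_{k-1}]\to\Q[\lambda_1,\dots,\lambda_k]$ by
\[
\Theta_mF=d_m\lambda_1^mF^{(1)}+\sum_{j=1}^{k-1}h_m(\lambda_j,\lambda_{j+1})\bigl(F^{(j+1)}-F^{(j)}\bigr),
\]
where $F^{(j)}$ is $F$ evaluated at $\lambda_1,\dots,\lambda_k$ with $\lambda_j$ omitted.

For $u\in e_{00}\A$, the matrix $\varphi(u)\xi$ vanishes outside its first row. We denote that row by $\Phi(u)=(\Phi_0(u),\dots,\Phi_r(u))$.

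\begin{lemma}\label{graded}
Let $x=\sigma_{2m_1+1}\cdots\sigma_{2m_k+1}$. If $k>r$ then $\Phi_r(xe_{00})=0$. If $k=r$ then
\[
\Phi_r(xe_{00})=(\Theta_{m_1}\cdots\Theta_{m_r}1)\,X_{01}X_{12}\cdots X_{r-1,r}.
\]
\end{lemma}

\begin{proof}
We have $\Phi(e_{00})=(1,0,\dots,0)$, and Lemma \ref{connection} gives $\Phi(\sigma u)=\partial\Phi(u)+\Phi(u)H$. Both terms raise the degree in $X$. An admissible entry has degree at most $r$, which proves the first claim.

We show by induction on $k$ that the coefficient of $X_{0l_1}\cdots X_{l_{k-1}l_k}$ in $\Phi_{l_k}(xe_{00})$ is $\Theta_{m_1}\cdots\Theta_{m_k}1$, evaluated at $\lambda_{l_1},\dots,\lambda_{l_k}$. Take $l_j=j$ to simplify notation, and let $F=\Theta_{m_2}\cdots\Theta_{m_k}1$. Let $h_{jl}$ be the coefficient of $X_{jl}$ in $H_{jl}$, for $\sigma=\sigma_{2m_1+1}$. The quadratic part of $\partial X_{jl}$ is $\sum_p(h_{jp}-h_{pl})X_{jp}X_{pl}$. So the coefficient in question is
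\[
\sum_{j=1}^{k-1}(h_{j-1,j}-h_{j,j+1})F^{(j)}+h_{k-1,k}F^{(k)} .
\]
By Proposition \ref{explicit} this equals $\Theta_{m_1}F$.
\end{proof}

\begin{lemma}\label{dominance}
For $k\leq313$, the polynomials $\Theta_{m_1}\cdots\Theta_{m_k}1$ with $m_1,\dots,m_k\geq1$ are linearly independent.
\end{lemma}

\begin{proof}
By induction on $k$, it suffices to show that a finite relation $\sum_m\Theta_mF_m=0$ in $k$ variables forces all $F_m=0$. Let $\|F\|$ be the sum of the absolute values of the coefficients of $F$. Then $\|h_m\|=4^m-4$. The polynomials $\lambda_1^mF_m^{(1)}$ have no monomials in common, so
\[
\sum_md_m\|F_m\|\leq\sum_m2(k-1)(4^m-4)\|F_m\|\leq\sum_m624\,(4^m-4)\|F_m\| .
\]
But $d_m>624\,(4^m-4)$ for all $m$. Indeed $d_1=180>0$, $d_2=7500>7488$, and $d_m>3\cdot36^m>624\cdot4^m$ for $m\geq3$.
\end{proof}

\subsection{Main argument}

\begin{proof}[Proof of Theorem A]
Fix $1\leq n'\leq n$. Let $\mathcal W$ be the set of linear forms on $\A$ which extract the coefficient of an element $we_{0j}$ of degree $n'$, where $j\geq1$ and the word $w$ has at most $r-1$ letters $\sbb$.

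Suppose that $x\in\Q\langle\sigma_3,\sigma_5,\dots\rangle$ has degree $n'$ and involves a word of length at most $r$. Let $k$ be the least length which occurs in $x$, and use the specialisation with $k$ in place of $r$. Lemmas \ref{graded} and \ref{dominance} give $\Phi_k(xe_{00})\neq0$. This specialisation kills all words with at least $k$ letters $\sbb$. Hence $\omega(xe_{00})\neq0$ for some $\omega\in\mathcal W$. By duality, $C_r\OO(U)_{n'}$ is contained in the span of the matrix coefficients
\[
\omega(g^\mm e_{00})=\omega\bigl(g^\mm\mu(\LL)e_{00}\bigr),\qquad\omega\in\mathcal W .
\]
Now $g^\mm\mu(\LL)e_{00}$ is the image of a Betti class under the comparison. The group $SL_2(\Z)$ spans every finite-dimensional continuous quotient of the Betti realisation of $\A$. So $C_r\OO(U)_{n'}$ lies in the $\Q$-span of the elements $\omega(\rho(\gamma^\mm))$, for $\omega\in\mathcal W$ and $\gamma\in SL_2(\Z)$.

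It remains to identify these elements. The element $\mu(\LL)^{-1}\rho(T^\mm)=\exp(\pm N)$ is rational. The generator dual to $\G_k(\log q)^b\,dq/q$ has degree $b+1$. Hence the coefficients of $\mu(\LL)^{-1}\rho(S^\mm)$ are rational linear combinations of integrals $J^{b_1,\dots,b_s}_{k_1,\dots,k_s}$ with all $k_j\in\{4,6\}$. Each $\G_6$ accounts for a letter $\sbb$. Each $\G_4$ accounts for a letter $\sa$ or for the single factor $e_{01}$.

Write $\gamma$ as a word in $S$ and $T^{\pm1}$, and multiply out using the shuffle product. This shows that $\LL^{-n'}$ times the coefficient of $we_{0j}$ in $\rho(\gamma^\mm)$ is a rational linear combination of such integrals. In each of them $\G_6$ occurs at most $r-1$ times, and
\[
k_1+\dots+k_s\leq4+2\deg w\leq2n'+2 .
\]
The theorem now follows from \eqref{corad}, the case $n'=0$ being given by the empty integral.
\end{proof}

\subsection{Further questions}
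The proof gives the conclusion of Theorem A for any $r$ such that Lemma \ref{dominance} holds for all $k\leq r$. The unrestricted theorem would therefore follow from a positive answer to an elementary question.

\begin{problem}
Are the polynomials $\Theta_{m_1}\cdots\Theta_{m_k}1$ linearly independent for every $k$?
\end{problem}

\begin{remark}
An answer must use the values of the $d_m$. If they are all replaced by $-2$, then $([\Theta_4,\Theta_1]-3[\Theta_3,\Theta_2])1=0$. This is the Ihara--Takao relation in weight $12$ \cite[\S2.1]{BrownIhara}.
\end{remark}

\begin{problem}
Is every MZV a linear combination of iterated integrals of $\G_4$ alone, up to powers of $2\pi i$?
\end{problem}

\end{document}
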